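\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{convent}{Conventions}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{R}P}

\begin{document}
\title{Homotopy Types of Isoparametric Foliations of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isoparametric foliation of a sphere, for an unspecified Riemannian metric,
amounts to a decomposition of the sphere into two disk bundles. We ask whether
the regular leaf must have the homotopy type of an isoparametric hypersurface
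of a round sphere, and we show that the answer is no. Every splitting of the
tangent bundle of $S^d$ into summands of rank at least two yields an
isoparametric foliation of $S^{2d+1}$. This gives new homotopy types in
$S^{16k-1}$ for all $k\ge 1$. Their number can be exponential in the smaller
multiplicity in cases where the round sphere has only one family. In the
metastable range, we describe all the homotopy types that occur when the
smaller singular leaf retracts onto its bottom sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about isoparametric hypersurfaces in round spheres was
proved by algebraic topology, starting from the fact that such a hypersurface
cuts the sphere into two disk bundles. Our aim is to decide whether this fact
also controls the homotopy type of the hypersurface.

By a {\it decomposition} of $S^n$ we mean a presentation
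\[
S^n = D_+\cup_M D_-\, ,
\]
in which $D_\pm$ are closed tubular neighborhoods of closed connected smooth
submanifolds $M_\pm$, meeting exactly in their common boundary $M$. We call $M$
the {\it regular leaf} and $M_\pm$ the {\it singular leaves}. Qian and Tang
showed that when both singular leaves have codimension at least two, there is a
metric on $S^n$ for which $M$ is an isoparametric hypersurface with focal
manifolds $M_\pm$ \cite{QT}. We say that a decomposition has {\it type $(m,q)$}
if
\[
\operatorname{codim} M_+=m+1,\qquad \operatorname{codim} M_-=q+1,\qquad
n=2d+1,\quad\text{where } d=m+q .
\]
An isoparametric hypersurface of the round sphere having four principal
curvatures, with multiplicities $m$ and $q$, gives a decomposition of this type.
We call a decomposition {\it non-classical} if its regular leaf is not homotopy
equivalent to any isoparametric hypersurface of a round sphere.

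The problem of classifying isoparametric foliations of spheres with arbitrary
metrics is taken up in \cite{Ge}, and the known restrictions are severe.
M\"unzner computed the cohomology of the leaves from the decomposition
\cite{Mu}. Grove and Halperin carried out a general analysis of such double
mapping cylinders, which they applied to Dupin hypersurfaces \cite{GH}. Stolz
used the homotopy theory of the decomposition to show that a Dupin hypersurface
with four principal curvatures has the multiplicities of an isoparametric one
\cite{St}. In the other direction, one can alter the smooth structures and
gluing maps of the round examples \cite{QT}, \cite{Ge}, but this does not change
the homotopy types of the leaves. To our knowledge, it has not been decided
whether non-classical decompositions exist.

Our examples come from the following construction. We write $S(\xi)$ for the
unit sphere bundle of a vector bundle $\xi$.

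\begin{bigthm}\label{thm:A}
Let $TS^d=\omega\oplus\eta$ be any splitting of the tangent bundle of $S^d$,
with $\omega$ of rank $m\ge2$ and $\eta$ of rank $q\ge 2$. Then $S^{2d+1}$ has a
decomposition of type $(m,q)$ with
\[
M_+\cong S(\eta\oplus\R),\qquad M_-\cong S(\omega\oplus\R),\qquad
M\cong S(\eta\oplus \R)\times_{S^d}S(\omega\oplus \R).
\]
\end{bigthm}

\begin{rem}
The closest precedent is the construction of Ferus, Karcher and M\"unzner
\cite{FKM}. There, one focal manifold is the sphere bundle of the orthogonal
complement of the linear vector fields given by a Clifford module. The topology
of those examples was studied by Wang \cite{Wa} and by Qian, Tang and Yan
\cite{QTY}. The device of embedding a sphere bundle inside the normal bundle of
an unknotted sphere is familiar from the theory of knotted tori \cite{Hu},
\cite{Sk}. What we add is that the complement of such a sphere bundle is often
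itself a disk bundle, with no linearity assumed.
\end{rem}

\subsection*{Non-classical leaves}
The first example occurs in dimension $15$.

\begin{bigthm}\label{thm:B}
Let $\omega$ be the rank $3$ bundle over $S^7$ whose clutching function
generates $\pi_6(SO(3))\cong\Z/12$. Then $S^{15}$ has a non-classical
decomposition of type $(3,4)$ with singular leaves $S^7\times S^4$ and
$S(\omega\oplus\R)$.
\end{bigthm}

Let $\phi(m)$ be the number of integers $0<i\le m$ that are congruent to
$0,1,2$ or $4$ modulo $8$. If $2^{\phi(m)}$ divides $d+1$, then $S^d$ has $m$
independent vector fields.

\begin{bigthm}\label{thm:C}
Suppose that $m\ge5$, that $2^{\phi(m)}$ divides $d+1$, and that
$q=d-m\ge 2m-1$. Then $S^{2d+1}$ has at least
\[
2^{\lceil m/2\rceil-2}
\]
decompositions of type $(m,q)$ whose regular leaves have pairwise distinct
homotopy types. If $m$ is not divisible by $4$, then all but at most one of
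them are non-classical.
\end{bigthm}

\begin{ex}
Taking $m=5$, and using Theorem \ref{thm:B} when $k=1$, we see that $S^{16k-1}$
has a non-classical decomposition for every $k\ge1$. Taking $d+1=2^a$ and
$m=2a-1$ with $a\ge5$, we find $(n+1)/8$ homotopy types of regular leaves in
$S^n$, where $n=2^{a+1}-1$. They all have the same multiplicities, and the round
sphere has only one isoparametric family with those multiplicities.
\end{ex}

\subsection*{Split decompositions}
Assume $2\le m<q$. In a decomposition of type $(m,q)$, the leaf $M_-$ has the
homology of $S^m\times S^d$. We say that the decomposition is {\it split} if
there is a map $M_-\to S^m$ inducing an isomorphism on $H_m$. In the range
considered below, every decomposition arising from an isoparametric hypersurface
of the round sphere is split, since $M_-$ is then a sphere bundle over $S^m$
\cite{CCJ}, \cite{FKM}.

Let $v=(v_1,\dots,v_{m-1})$ be an orthonormal system of smooth vector fields on
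$S^d$, and set $v_0(x)=x$. Let $\zeta_v\subset TS^d$ be the orthogonal
complement of $v$; it has rank $q+1$. Define
\[
\varphi_v\colon S^{m-1}\times S^d\to S^d,\qquad
\varphi_v(a,x)=\sum_{i=0}^{m-1}a_iv_i(x),
\]
and put
\[
P(v)=(D^m\times S^d)\cup_{\varphi_v}S^d .
\]
Each map $\varphi_v(a,-)$ has degree one. Thus $P(v)$ is, up to homotopy, the
total space of a spherical fibration over $S^m$. We let
$c(v)\in\pi^{\rm st}_{m-1}$ be its classifying element.

\begin{bigthm}\label{thm:D}
Assume $m\ge2$ and $q\ge 2m+1$.
\begin{itemize}
\item If $c(v)$ lies in the image of the $J$-homomorphism, then $S^{2d+1}$ has a
split decomposition of type $(m,q)$ with
\[
M_+\cong S(\zeta_v),\qquad M_-\simeq P(v),\qquad M\cong S(\zeta_v)\times S^m .
\]
\item Conversely, for every split decomposition of type $(m,q)$ there is a
system $v$, with $c(v)$ in the image of $J$, such that $M_+$, $M_-$ and $M$ are
homotopy equivalent to these three spaces.
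\end{itemize}
\end{bigthm}

\begin{rem}
The mere existence of $m-1$ vector fields in the second part is a case of
Stolz's result \cite{St}; the point here is the identification of the leaves.
We do not classify the non-split decompositions, and we make no claim that the
new leaves are Dupin for the round metric.
\end{rem}

\begin{convent}
Manifolds and vector bundles are smooth. Between manifolds, $\cong$ denotes
diffeomorphism and $\simeq$ denotes homotopy equivalence. Homology has integer
coefficients unless we say otherwise. We identify an oriented rank $k$ bundle
$\xi$ over $S^d$ with its class in $\pi_{d-1}(SO(k))$, so that $t\xi$ is defined
for $t\in\Z$. The Thom space of $\xi$ is the mapping cone of
$\pm J(\xi)\in\pi_{d+k-1}(S^k)$.
\end{convent}

\section{Proof of Theorem \ref{thm:A}}

We first give a criterion for recognizing a decomposition.

\begin{lem}\label{lem:spine}
Let $A,B\subset S^n$, with $n\ge6$, be disjoint closed simply connected
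submanifolds of codimension at least three. Suppose that $B\to S^n\setminus A$
is a homotopy equivalence. Then $A$ and $B$ are the singular leaves of a
decomposition.
\end{lem}

\begin{proof}
Choose disjoint closed tubular neighborhoods $D_A$ and $D_B$, and let $U$ be the
closure of the complement of their union. By general position $U$ is simply
connected. So are its boundary components, which are sphere bundles over $A$ and
$B$ with fibers of dimension at least two. By excision,
\[
H_*(U,\partial D_B)\cong H_*(S^n\setminus A,B)=0 ,
\]
and then $H_*(U,\partial D_A)=0$ by Lefschetz duality. Hence $U$ is a simply
connected $h$-cobordism, and by Smale's theorem \cite{Sm} it is a collar on
$\partial D_B$. Therefore $D_B\cup U$ is a tubular neighborhood of $B$.
\end{proof}

We use the standard presentation
\begin{equation}\label{eq:sphere}
S^{2d+1}=(S^d\times D^{d+1})\cup(D^{d+1}\times S^d),
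\end{equation}
and write $(x,y)$ for a point of either piece. Suppose that the trivial bundle
$S^d\times\R^{d+1}$ is the orthogonal sum of non-zero subbundles $\omega$ and
$\zeta$. Set
\[
A=\{(x,y)\mid y\in\zeta_x,\ |y|=\tfrac12\}\subset S^d\times D^{d+1}.
\]
This is a copy of $S(\zeta)$, and its normal bundle is the pullback of
$\omega\oplus\R$. Let $D(\omega)\subset S^d\times D^{d+1}$ be the unit disk
bundle, and set
\[
R=D(\omega)\cup(D^{d+1}\times S^d).
\]

\begin{lem}\label{lem:complement}
The complement $S^{2d+1}\setminus A$ deformation retracts onto $R$.
Consequently it is homotopy equivalent to $D(\omega)\cup_y S^d$, where the
gluing map $S(\omega)\to S^d$ is $(x,y)\mapsto y$.
\end{lem}

\begin{proof}
Write a point of the first piece of \eqref{eq:sphere} as $(x,w+z)$, with
$w\in\omega_x$ and $z\in\zeta_x$. Then $(|w|,|z|)$ lies in the quarter disk
\[
\Delta=\{(r,u)\mid r,u\ge0,\ r^2+u^2\le1\},
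\]
and $A$ is the preimage of the point $e=(0,\frac12)$. Let $L\subset\Delta$ be
the union of the circular arc and the edge $u=0$. Pushing points away from $e$
along straight lines is a deformation retraction of $\Delta\setminus\{e\}$ onto
$L$. It preserves each of the edges $r=0$ and $u=0$. It therefore lifts to a
deformation which rescales $w$ and $z$ separately. The lift retracts
$(S^d\times D^{d+1})\setminus A$ onto $D(\omega)\cup(S^d\times S^d)$, and we
extend it by the identity on the second piece. The last assertion follows on
projecting $D^{d+1}\times S^d$ to $S^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $\omega$ and $\eta$ are orthogonal. Take
$\zeta_x=\eta_x\oplus\R x$, so that $A\cong S(\eta\oplus\R)$. Define
\[
B=\{(x,\ w+(\tfrac12+s)x)\mid w\in\omega_x,\ s\in\R,\ |w|^2+s^2=\tfrac1{16}\}.
\]
This is a copy of $S(\omega\oplus\R)$ which is disjoint from $A$.

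The image of $B$ in $\Delta$ is the half circle of radius $\frac14$ about $e$.
Radial projection from $e$ maps this half circle homeomorphically onto $L$.
Hence the retraction of Lemma \ref{lem:complement} maps $B$ homeomorphically
onto $D(\omega)\cup_{S(\omega)}E$, where
\[
E=\{(x,w+ux)\mid w\in\omega_x,\ u\ge0,\ |w|^2+u^2=1\}\subset D^{d+1}\times S^d .
\]
The space $E$ is a bundle of hemispheres, and it deformation retracts onto the
diagonal $\{(x,x)\}$. So $E\to D^{d+1}\times S^d$ is a homotopy equivalence.
By the gluing lemma, so is
\[
D(\omega)\cup_{S(\omega)}E\longrightarrow
D(\omega)\cup_{S(\omega)}(D^{d+1}\times S^d)=R .
\]
It follows that $B\to S^{2d+1}\setminus A$ is a homotopy equivalence.

The manifolds $A$ and $B$ are simply connected, of codimensions $m+1$ and $q+1$.
Lemma \ref{lem:spine} gives a decomposition with $M_+=A$ and $M_-=B$. Its
regular leaf is the normal sphere bundle of $A$, which is the stated fiber
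product.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}

\subsection*{The round examples}
We recall the facts about round spheres that we need.
\begin{enumerate}
\item An isoparametric hypersurface with $g$ principal curvatures has total
mod $2$ Betti number $2g$. If $g=4$ and the multiplicities are $m$ and $q$, its
mod $2$ Poincar\'e polynomial is $(1+t^m)(1+t^q)(1+t^{m+q})$ \cite{Mu}.

\item A Clifford system $P_0,\dots,P_m$ on $\R^{2d+2}$ exists exactly when
$2^{\phi(m-1)}$ divides $d+1$. If $d>m$, it determines an isoparametric family
with $g=4$ and multiplicities $m$ and $d-m$. The hypersurface is the product of
$S^m$ with a linear $S^{d-m}$-bundle over $S^d$. When $m$ is not divisible by
$4$, the family is determined up to congruence by $m$ and $d$ \cite{FKM}.

\item For $m=4$ and $d=7$ there are two such families. One is congruent to the
family with $m=3$ and $d=7$. The other has hypersurface $Sp(2)\times S^4$
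\cite{FKM}.

\item A family with $g=4$ and multiplicities $m\le q$ arises from a Clifford
system if $q\ge2m-1$ \cite{CCJ}, and also if $(m,q)=(3,4)$ \cite{Chi}.
\end{enumerate}
The regular leaf in Theorem \ref{thm:A} is an iterated sphere bundle with
sections, so it has the Poincar\'e polynomial in (1). Hence an isoparametric
hypersurface of a round sphere which is homotopy equivalent to it must have
$g=4$ and multiplicities $m$ and $q$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Since $\pi_6(SO(7))=0$, we have $TS^7\cong\omega\oplus\R^4$. Theorem \ref{thm:A}
gives a decomposition with
\[
M_+=S^7\times S^4,\qquad M_-=S(\omega\oplus\R),\qquad M=M_-\times S^4 .
\]
As $\pi_6(SO(5))=0$, facts (2)--(4) show that a round hypersurface with
multiplicities $3$ and $4$ is either $Sp(2)\times S^4$ or
$S^3\times S^4\times S^7$.

The bundle $M_-\to S^7$ has a section, so $\pi_6(M)$ contains
$\pi_6(S^3)\cong\Z/12$. On the other hand
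$\pi_6(Sp(2)\times S^4)\cong\Z/2$. This excludes the first possibility.

Suppose that $M\simeq S^3\times S^4\times S^7$. Then there is a map
$M_-\to S^3$ of degree one on the fiber. By James and Whitehead \cite{JW},
\[
M_-\simeq (S^3\vee S^7)\cup e^{10},
\]
with attaching map $[\iota_3,\iota_7]\pm\iota_3\circ J(\omega)$. Whitehead
products vanish in $S^3$, so we would get $J(\omega)=0$ in $\pi_9(S^3)$.

Now write the clutching function of $\omega$ as $\rho\circ\beta$, where
$\rho\colon S^3\to SO(3)$ is the double cover and $\beta$ generates
$\pi_6(S^3)$. Then $J(\omega)=\pm J(\rho)\circ\Sigma^3\beta$, and $J(\rho)$ also
generates $\pi_6(S^3)$. The $3$-primary component of $J(\omega)$ is therefore
$\pm\alpha_1(3)\circ\alpha_1(6)$. This element generates
$\pi_9(S^3)\cong\Z/3$ \cite[Chap.~XIII]{To}, which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

The leaves will be distinguished by the multiples of a desuspension of the
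Whitehead square. We begin by bounding the order of such a desuspension from
below. The method, applying $K$-theory to the stable Hopf invariant, is a
standard one (cf.\ \cite[\S1.5]{Ra}).

\subsection*{Desuspensions of the Whitehead square}
In this subsection all groups are localized at $2$, and $\nu$ is the $2$-adic
valuation. Set $P_k=\RP^\infty/\RP^{k-1}$. The James--Hopf maps give
homomorphisms
\[
H_k\colon \pi_d(QS^0,\Omega^kS^k)\to\pi_d^{\rm st}(P_k),\qquad k\ge1 .
\]
They commute with the maps which increase $k$, and $H_d$ is an isomorphism
\cite{Ku}, \cite[\S1.5]{Ra}. For $d\ge2$ the domain of $H_1$ is
$\pi_d^{\rm st}$, and its target is $\pi_d^{\rm st}(\RP^\infty)$.

\begin{lem}\label{lem:order}
Suppose that $l=d+1\ge16$ is divisible by $8$ and that $1\le m\le l/3$. Set
$k=l-m$. Let $\gamma\in\pi_{d+k-1}(S^k)$ satisfy
$\Sigma^{m-1}\gamma=\pm[\iota_d,\iota_d]$. Then the order of $\gamma$ is
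divisible by $2^{\lceil m/2\rceil}$.
\end{lem}

\begin{proof}
Set $s=\lceil m/2\rceil$, and let $k'$ be the odd one of $k$ and $k+1$. Then
$l-k'=2s-1$. We use connective complex $K$-homology. Recall that
$\widetilde{ku}_d(\RP^\infty)$ is cyclic of order $2^{l/2}$, and that it injects
into $\widetilde K_d(\RP^\infty)\cong\Z/2^\infty$. The Atiyah--Hirzebruch
spectral sequences of $\RP^\infty$, $P_{k'}$ and $P_d$ are concentrated in odd
total degrees. It follows that the collapse maps induce surjections
\begin{equation}\label{eq:ku}
\Z/2^{l/2}\cong\widetilde{ku}_d(\RP^\infty)\to
\widetilde{ku}_d(P_{k'})\cong\Z/2^s\to\widetilde{ku}_d(P_d)\cong\Z/2 .
\end{equation}

We claim that $\pi_d^{\rm st}(\RP^\infty)$ maps to zero in the middle group.
The operation $\psi^3$ is the identity on $\widetilde K^0(\RP^{2N})$ for every
$N$. By the universal coefficient theorem it is the identity on
$\widetilde K_{-1}(\RP^\infty)$. So it acts on $\widetilde K_d(\RP^\infty)$ as
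multiplication by $3^{l/2}$. A class in the Hurewicz image is fixed by $\psi^3$,
and $\nu(3^{l/2}-1)=\nu(l)+1$. Hence such a class is divisible by
$2^{l/2-\nu(l)-1}$ in the first group of \eqref{eq:ku}. The claim now follows
from the inequality
\[
l/2-\nu(l)-1\ge s .
\]
For $l=16$ the left side is $3$, and $m\le5$. For $l\ge24$ we have
$l/3\ge\log_2 l+\frac32$, so the left side is at least $l/6+\frac12\ge s$.

Regard $\gamma$ as an element of $\pi_{d-1}(\Omega^kS^k)$. It is stably trivial,
so it is the boundary of some $\bar\gamma\in\pi_d(QS^0,\Omega^kS^k)$. The image
of $\bar\gamma$ in $\pi_d(QS^0,\Omega^dS^d)$ has boundary
$\pm[\iota_d,\iota_d]$. This is non-zero by Adams' theorem on Hopf invariant
one \cite{Ad}, as $d>7$. So $H_k(\bar\gamma)$ has non-zero image in
$\pi_d^{\rm st}(P_d)\cong\widetilde{ku}_d(P_d)$. By \eqref{eq:ku}, its image in
$\widetilde{ku}_d(P_{k'})$ is a generator.

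If $N\gamma=0$, then $N\bar\gamma$ comes from $\pi_d(QS^0)$. Hence
$NH_k(\bar\gamma)$ comes from $\pi_d^{\rm st}(\RP^\infty)$. By the claim, $N$
annihilates a generator of $\Z/2^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose a splitting $TS^d=\R^m\oplus\eta$, and set $\zeta=\eta\oplus\R$. Since
$d$ is odd, the class of $TS^d$ in $\pi_{d-1}(SO(d))$ is annihilated by $2$.
So for every odd integer $t$ we have
\[
\R^m\oplus t\eta\ \cong\ t\cdot TS^d\ \cong\ TS^d .
\]
By Theorem \ref{thm:A}, there is a decomposition of type $(m,q)$ whose singular
leaves are
\[
X_t=S(t\eta\oplus\R)\quad\text{and}\quad S^d\times S^m,
\]
and whose regular leaf is $X_t\times S^m$. We will show that
\begin{equation}\label{eq:distinct}
X_t\times S^m\simeq X_{t'}\times S^m\quad\text{implies}\quad
t\equiv\pm t'\pmod{2^{\lceil m/2\rceil}} .
\end{equation}

Let $f$ be such a homotopy equivalence, and let $g$ be the composite
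\[
X_t\to X_t\times S^m\xrightarrow{\ f\ }X_{t'}\times S^m\to X_{t'} .
\]
The cohomology of $X_t$ has a basis $1,a,b,ab$, with $a$ in degree $q$ and $b$
in degree $d$. Let $u$ generate $H^m(S^m)$. Since $m<q<d$, the class $a$
generates $H^q(X_t\times S^m)$, so $g^*$ is an isomorphism in degree $q$. The
group $H^d(X_t\times S^m)$ has basis $b,au$, and $au$ generates its subgroup of
decomposable elements. As $f^*$ is an isomorphism modulo decomposables, $g^*$ is
an isomorphism in degree $d$. By multiplicativity it is also an isomorphism in
degree $q+d$. Both spaces are simply connected, so $g$ is a homotopy
equivalence.

The bundle $X_t\to S^d$ has a section, and collapsing the section gives the Thom
space of $t\eta$. Therefore
\[
\Sigma X_t\simeq (S^{q+1}\vee S^{d+1})\cup e^{q+d+1},
\]
where the top cell is attached to $S^{q+1}$ by $\pm tJ(\zeta)$. A cellular
approximation to $\Sigma g$ has degree $\pm1$ on $S^{q+1}$ and on the top cell.
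The element $J(\zeta)=\pm\Sigma J(\eta)$ is a suspension, so a map of degree
$-1$ acts on it by negation. Comparing attaching maps gives
\[
tJ(\zeta)=\pm t'J(\zeta)\quad\text{in }\pi_{q+d}(S^{q+1}).
\]
Moreover $\Sigma^{m-1}J(\zeta)=\pm J(TS^d)=\pm[\iota_d,\iota_d]$. Our hypotheses
imply that $l=d+1$ is divisible by $8$ and that $l\ge3m\ge15$. So Lemma
\ref{lem:order} applies to $\gamma=J(\zeta)$, and \eqref{eq:distinct} follows.
Up to sign there are $2^{\lceil m/2\rceil-2}$ odd residues modulo
$2^{\lceil m/2\rceil}$. This proves the first assertion.

By fact (4) of the previous section, a round family with multiplicities $m$ and
$q$ comes from a Clifford system on $\R^{2l}$ having either $m+1$ or $q+1$
members. The second case would require $2^{\phi(q-1)}$ to divide $l$. This is
impossible, because $q\ge9$ and so
\[
2^{\phi(q-1)}\ge2^{(q-1)/2}>\tfrac32(q+1)\ge l .
\]
If $m$ is not divisible by $4$, fact (2) now shows that there is only one round
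family with these multiplicities. At most one of our regular leaves has the
homotopy type of its hypersurface.
\end{proof}

\section{Proof of Theorem \ref{thm:D}}

Throughout this section $m\ge2$, $q\ge2m+1$ and $n=2d+1$. We use two theorems of
Haefliger \cite{Ha}.
\begin{itemize}
\item A $(2a-b+1)$-connected map from a closed $a$-manifold to a $b$-manifold
is homotopic to a smooth embedding, provided that $2b\ge3(a+1)$.
\item Every smooth embedding of $S^a$ in $S^b$ is isotopic to the standard one,
provided that $2b>3(a+1)$.
\end{itemize}

\begin{lem}\label{lem:replace}
Let $A\subset S^n$ be a closed simply connected submanifold of codimension
$m+1$. Let $N$ be a closed $(d+m)$-manifold which is homotopy equivalent to
$S^n\setminus A$. Then there is a decomposition with $M_+=A$ and $M_-\cong N$.
\end{lem}

\begin{proof}
The inequality $2n\ge3(d+m+1)$ is equivalent to $q\ge2m+1$. So a homotopy
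equivalence $N\to S^n\setminus A$ is homotopic to an embedding. By general
position $S^n\setminus A$ is simply connected, and hence so is $N$. Now apply
Lemma \ref{lem:spine}.
\end{proof}

Since $m<d$, fibrations over $S^m$ with fiber $S^d$ are classified by elements
of $\pi_{m-1}^{\rm st}$. The linear sphere bundles account for the image of $J$.

\begin{lem}\label{lem:linear}
Let $Y\to S^m$ be a fibration with fiber $S^d$ and classifying element $c$. If
$Y$ is homotopy equivalent to a closed smooth manifold, then $c$ lies in the
image of $J$.
\end{lem}

\begin{proof}
Up to homotopy, $Y$ has one cell in each of the dimensions $0,m,d$ and $d+m$.
The fibration has a section, so its Thom space is $\Sigma(Y/S^m)$. Hence
$Y/S^m$ is stably $S^d\cup_{\pm c}e^{d+m}$. Let $\xi$ be the stable normal
bundle of the manifold. By Atiyah duality \cite{At}, a shift of the Thom
spectrum of $\xi$ is dual to $Y_+$. Its bottom two cells form the mapping cone
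of $\pm J(\xi|S^m)$, and they are dual to the top two cells of $Y$. Therefore
$c=\pm J(\xi|S^m)$.
\end{proof}

\subsection*{Existence}
Given $v$, let $\omega\subset S^d\times\R^{d+1}$ be the trivial subbundle
spanned by $v_0,\dots,v_{m-1}$. Its orthogonal complement is $\zeta_v$. Let
$A_v\cong S(\zeta_v)$ be the corresponding submanifold of $S^n$, as in Lemma
\ref{lem:complement}. Its normal bundle is trivial, and that lemma gives
\begin{equation}\label{eq:Pv}
S^n\setminus A_v\simeq P(v).
\end{equation}
If $c(v)$ is in the image of $J$, then $P(v)$ is homotopy equivalent to a linear
$S^d$-bundle $N$ over $S^m$. Lemma \ref{lem:replace} now provides the required
decomposition.

\subsection*{The converse}
Consider a split decomposition of type $(m,q)$.
\medskip

\noindent{\it Step (1): we may assume that $M_-$ is a sphere bundle.}
Each singular leaf is a deformation retract of the complement of the other, so
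both are simply connected. For $i<2d$, excision and the Thom isomorphism give
\[
\widetilde H^i(M_-)\cong H^{i-m}(M_+),\qquad
\widetilde H^i(M_+)\cong H^{i-q}(M_-).
\]
By induction on $i$, the cohomology of $M_-$ is $\Z$ in degrees $0,m,d,d+m$, the
cohomology of $M_+$ is $\Z$ in degrees $0,q,d,d+q$, and all the other groups
vanish. In particular $M_+$ is $(q-1)$-connected.

Let $M_-\to S^m$ be a splitting map. By Poincar\'e duality, it makes $H^*(M_-)$
a free module over $H^*(S^m)$ on generators of degrees $0$ and $d$. The homotopy
fiber is simply connected, and by the Eilenberg--Moore spectral sequence it has
the cohomology of $S^d$. So it is homotopy equivalent to $S^d$. By Lemma
\ref{lem:linear}, $M_-$ is homotopy equivalent to a linear $S^d$-bundle over
$S^m$. Lemma \ref{lem:replace} lets us replace $M_-$ by this bundle without
changing $M_+$ or the diffeomorphism type of $M$. We do so.
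\medskip

\noindent{\it Step (2): the leaves $M_+$ and $M$.}
Let $T\cong S^d$ be a fiber of $M_-\to S^m$, and let $\zeta$ be the restriction
to $T$ of the normal bundle of $M_-$. The composite
$p\colon M\to M_-\to S^m$ is a fiber bundle with fiber $F=S(\zeta)$. Let
$\pi\colon M\to M_+$ be the normal sphere bundle projection; its fiber is $S^m$.

Both $F$ and $M_+$ are $(q-1)$-connected, and $q-1>m$. So $p$, and the inclusion
of a fiber of $\pi$, induce isomorphisms on $\pi_m$. It follows that
\[
(\pi,p)\colon M\to M_+\times S^m
\]
is a fiber homotopy equivalence over $M_+$. It is also a map of bundles over
$S^m$, so its restriction $\pi\colon F\to M_+$ is a homotopy equivalence.
Equivalently, so is the inclusion $F\to D_+$.
\medskip

\noindent{\it Step (3): the vector fields.}
The normal bundle of $T$ in $S^n$ is $\R^m\oplus\zeta$, and $T$ is unknotted by
Haefliger's theorem. By uniqueness of tubular neighborhoods, we may assume that
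in the presentation \eqref{eq:sphere} we have
\[
T=S^d\times 0,\qquad F=\{(x,y)\mid y\in\zeta_x,\ |y|=\tfrac12\}.
\]
Here $\zeta_x\subset\R^{d+1}$ is the orthogonal complement of an orthonormal
frame $w_0(x),\dots,w_{m-1}(x)$ depending smoothly on $x$.

We claim that $w_0\colon S^d\to S^d$ has degree $\pm1$. As $q\le d-2$, the
projection $F\to T$ induces an isomorphism on $H_d$. Let $z$ generate $H_d(F)$.
By Step (2), $z$ generates $H_d(S^n\setminus M_-)$. Also $[T]$ generates
$H_d(M_-)$. By Alexander duality, the linking number of $z$ with $T$ is $\pm1$.
This linking number is the image of $z$ in $H_d(S^d)$ under the map
$(x,y)\mapsto y/|y|$. On $F$ the vector $y$ is perpendicular to $w_0(x)$, so
this map is homotopic to $(x,y)\mapsto w_0(x)$. The claim follows.

After reflecting one of the $y$-coordinates if necessary, we may assume that
$w_0$ has degree one. A homotopy from $w_0$ to the identity lifts to a homotopy
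of frames. The final frame has the form $x,v_1(x),\dots,v_{m-1}(x)$, where $v$
is an orthonormal system of vector fields. The homotopy carries $\zeta$ to
$\zeta_v$, and it gives an isotopy from $F$ to $A_v$. By Step (2),
\[
M_+\simeq S(\zeta_v)\quad\text{and}\quad M\simeq S(\zeta_v)\times S^m .
\]

\noindent{\it Step (4): the leaf $M_-$.}
Since $F\to D_+$ is a homotopy equivalence, Alexander duality shows that
$S^n\setminus D_+\to S^n\setminus F$ is a homology isomorphism. Its domain is
homotopy equivalent to $M_-$. Its target is simply connected, because $F$ has
codimension $m+1\ge3$. Using \eqref{eq:Pv}, we obtain
\[
M_-\simeq S^n\setminus F\cong S^n\setminus A_v\simeq P(v).
\]
Finally, $c(v)$ lies in the image of $J$ by Lemma \ref{lem:linear}. This
completes the proof of Theorem \ref{thm:D}.\qed

\end{document}
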